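\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Comment on the exactly solvable potentials of the radial Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This comment determines how far the class of exactly solvable radial Dirac
problems can be enlarged. The scalar, vector and tensor potentials are
arbitrary real-analytic functions with at most a pole at the origin. If 24
partial waves can be solved by hypergeometric functions, using any
energy-independent change of variable and Darboux transformations of any
order, then the potentials belong to the known Coulomb, Kratzer or oscillator
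families, and every partial wave is solvable. Two partial waves are not enough.
Without the condition at the origin, the potentials must still be finite sums
of rational powers of the radius.
\end{abstract}
\maketitle

Alhaidari \cite{alh} proposed relativistic versions of several
shape-invariant potentials. De Castro \cite{dc} objected that some of the
solutions remove the centrifugal barrier through the forbidden value
$\kappa=0$ of the spin-orbit parameter, so that the solvable class had grown
less than claimed. In his reply \cite{reply}, Alhaidari restored them by
subtracting $\kappa/r$ from the potential. The potential then depends on the
partial wave, and only one wave of a given Hamiltonian is solved. That
exchange concerned one method and one list of potentials. It left open whether
another method could solve these potentials, or new ones, for all $\kappa$.

The problems known to be solvable for all $\kappa$ extend the Dirac--Coulomb
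problem and the Dirac oscillator \cite{mos}. They include Kratzer and singular
oscillator potentials with spin or pseudospin symmetry \cite{arda,garcia}.
Mendrot, de Castro and Alberto recently solved a general Coulomb problem
\cite{men1} and an oscillator with neither symmetry \cite{men2}. These works
solve given potentials. The completeness results that I know of concern a
single Schr\"odinger equation \cite{nat,bougie} or a restricted radial ansatz
\cite{gur}, while \cite{stach} treats integrability of rational potentials in
one dimension. Here it is proved that the known relativistic families are
complete.

Let $V$, $S$ and $W$ be the vector, scalar and tensor potentials. They are
real-analytic on an interval $I\subset(0,\infty)$ and independent of $\kappa$
and of the energy $E$. A radial vector potential is omitted because it is pure
gauge \cite{dc}. With $M=m+S$ and $U=W+\kappa/r$, the radial equation is
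\begin{equation}\label{dirac}
G'=-UG+(E-V+M)F,\qquad F'=UF-(E-V-M)G .
\end{equation}
The Gauss, Whittaker and Weber equations and their degenerations have the
normal form
\begin{equation}\label{hyp}
u_{zz}=\frac{Q(z,E)}{\sigma(z)^2}\,u,\qquad \sigma=z(1-z),\ z\ \mbox{or}\ 1,
\end{equation}
where $Q$ is a polynomial of degree at most two in $z$. Its coefficients may be
any algebraic functions of $E$.

Call the wave $\kappa$ {\it solvable} if $(G,F)^{\rm t}=T\,(u,u_z)^{\rm t}$
carries the solutions of some equation (\ref{hyp}) to solutions of
(\ref{dirac}). Here $z=z(r)$ is analytic on $I$ with $z'\ne0$, and $T(r,E)$ is
a matrix with $\det T\not\equiv0$. The entries of $T$ are finite sums of
products of an analytic function of $r$ and an algebraic function of $E$. All
these data may be complex and may be chosen separately for each $\kappa$. The
definition covers Alhaidari's rotation, point canonical transformations, and
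Darboux transformations of any order with arbitrary seed solutions.

\begin{theorem}
If 24 partial waves are solvable, then $V$, $S$ and $W$ are finite sums of
rational powers of $r$. If only integer powers occur, as is the case when the
potentials have at most a pole at the origin, they belong to one of the
following families.
\begin{itemize}
\item[(C)] Each of $V$, $S$, $W$ is a combination of $1$ and $1/r$.
\item[(K)] $W$ is a combination of $1$ and $1/r$. One of $S\pm V$ is constant,
and the other is a combination of $1$, $1/r$ and $1/r^2$.
\item[(O)] $W$ is a combination of $r$ and $1/r$, and
$S\pm V=a_\pm+b_\pm r^2+c_\pm/r^2$ with $b_+b_-=c_+c_-=0$.
\end{itemize}
Conversely, in these families every partial wave is solvable.
\end{theorem}

The converse is essentially known \cite{arda,garcia,men1,men2}, and is checked
first. Equation (\ref{dirac}) is invariant under $G\leftrightarrow F$,
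$(E,V,U)\to-(E,V,U)$, which exchanges $M+V$ and $M-V$. If $M-V=\Delta$ is
constant, then
\begin{equation}\label{spin}
\fl G''=[U^2-U'-(E+\Delta)(E-M-V)]\,G,\qquad F=\frac{G'+UG}{E+\Delta}.
\end{equation}
This is (\ref{hyp}) with $\sigma=z$, where $z=r$ in (K), and $z=r^2$,
$G=z^{-1/4}u$ in (O).

The remaining cases have the form $Y_z=(Z_0/z+Z_1)Y$ with traceless matrices
$Z_0$, $Z_1$ independent of $z$. For (C) take $z=r$. For the rest of (O) we may
assume $M+V=\Sigma_0+\Sigma_1r^2$, $M-V=\Delta_0+\Delta_1/r^2$ and $U=wr+k/r$.
Then $z=r^2$ and $Y=z^{1/4}(G,F/r)^{\rm t}$ give
\[
2Z_0=\mat{1/2-k}{\Delta_1}{\Sigma_0-E}{k-1/2},\qquad
2Z_1=\mat{-w}{E+\Delta_0}{\Sigma_1}{w}.
\]
Pass to a basis in which $(Z_0)_{12}=0$. If $(Z_1)_{12}\not\equiv0$, then $Y_1$
obeys (\ref{hyp}) with $\sigma=z$, and $Y_2$ is a combination of $Y_1$ and its
derivative. This holds in (O), because $\det[Z_0,Z_1]\sim-E^4/16$. In (C) it
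can fail only if a line $G=\pm iF$ is invariant, that is, if $U=M=0$. The
solutions are then built from $\exp[\pm i\int(E-V)\,{\rm d}r]$, and one takes
$u_{zz}=-E^2u$.

The direct statement needs more work. The idea is that a transformation $T$
can create only apparent singularities, and that a singularity at $r\neq0$
cannot be apparent in four waves at once. The tools are adapted from known
ones: the conserved densities of \cite{akns}, trivial-monodromy conditions as
in \cite{dg}, the description of Darboux transforms by finitely many linear
conditions \cite{sw}, and a standard non-archimedean estimate \cite{ked}. I
also use Seidenberg's theorem \cite{seid}: a derivation of a Noetherian domain
containing $\mathbb{Q}$ preserves its integral closure.

Put $\lambda=iE$ and $\phi=(G-iF,\,G+iF)^{\rm t}$. Then $\phi'=A\phi$, where
\[
\fl A=\mat{\lambda+h}{p}{q}{-\lambda-h},\qquad h=-iV,\quad p=-U-iM,\quad q=-U+iM .
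\]
At most one wave has $p\equiv0$. We discard it and keep 23 waves. The function
$\chi=\phi_1/\sqrt p$ obeys $\chi''=\Omega\chi$, where, with $\ell=p'/p$,
\begin{equation}\label{Om}
\Omega=\lambda^2+\lambda(2h-\ell)+M^2+U^2-V^2+h'-h\ell+\ell^2/4-\ell'/2 .
\end{equation}
Similarly $\psi=u/\sqrt{z'}$ obeys $\psi''=\hat\Omega\psi$, with
$\hat\Omega=z'^2Q/\sigma^2-\frac12\{z,r\}$ and $\{z,r\}$ the Schwarzian
derivative. Redefine $T$ so that $\phi=T(\psi,\psi')^{\rm t}$. Then
\[
T'=AT-TB,\qquad B=\mat{0}{1}{\hat\Omega}{0},
\]
and $\det T$ is independent of $r$. The algebraic functions of $E$ that occur
are rational on one compact Riemann surface $\Gamma$. Functions of $r$ are
taken in the field $\cal M$ of meromorphic functions on a small disc centred
on $I$. The {\it coefficients} of $T$ or $\hat\Omega$ are the functions of $r$
that multiply linearly independent functions on $\Gamma$.

The equation $\xi'=q-2(\lambda+h)\xi-p\xi^2$ for $\phi_2/\phi_1$ has a unique
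formal solution $\xi=O(1/\lambda)$. It gives
\begin{eqnarray}
\omega=\phi_1'/\phi_1=\lambda+h+\sum_{n\ge1}\rho_n(2\lambda)^{-n},\nonumber\\
\fl \rho_1=M^2+U^2,\qquad
\rho_2=-\rho_1'/2+i\,[\,2V(M^2+U^2)+UM'-MU'\,].\label{rho}
\end{eqnarray}
By induction, $\rho_n$ is a polynomial in $\kappa$ of degree at most $n+1$.
There is likewise a formal solution $\tilde\xi=O(1/\lambda)$ for
$\phi_1/\phi_2$. Expand $T$ at any point of $\Gamma$ over $E=\infty$ and pull
back these two invariant lines. This defines series $y_\pm$, $g_\pm$ in
fractional powers of $1/\lambda$ such that
\begin{eqnarray}
T(1,y_+)^{\rm t}=g_+(1,\xi)^{\rm t},\qquad
T(1,y_-)^{\rm t}=g_-(\tilde\xi,1)^{\rm t},\nonumber\\
y_\pm'+y_\pm^2=\hat\Omega,\qquad \omega=y_++g_+'/g_+ .\label{g}
\end{eqnarray}
The logarithmic derivative of such a series is that of its leading
coefficient, plus the derivative of a series in negative powers of $\lambda$.
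Hence $y_\pm=\pm\lambda+O(1)$ and $\hat\Omega=\lambda^2+O(\lambda)$. The
Riccati equation then gives the coefficients of $y_\pm$ as differential
polynomials in those of $\hat\Omega$. It also follows that
\begin{equation}\label{dr}
{\rm d}r=\sqrt{R(z)}\,{\rm d}z/\sigma(z),
\end{equation}
where $R\neq0$ is the coefficient of $\lambda^2$ in $Q$. So $\CC(z,z')$ is a
differential field containing the coefficients of $\hat\Omega$.

Call a wave {\it logarithmic} if the differential (\ref{dr}) has a non-zero
residue, and {\it algebraic} otherwise. Consider an algebraic wave. The case
$\sigma=z(1-z)$ is impossible, since it would force $R=0$. For $\sigma=z$, $R$
is proportional to $z^2$ or $z$. For $\sigma=1$, $R$ is a square or has degree
one. Thus, up to a shift of $z$ when $\sigma=1$, $z$ is proportional to
$(r-a)^\nu$, with
\[
\nu=1,\ 2\quad(\sigma=z),\qquad \nu=1,\ 2/3,\ 1/2\quad(\sigma=1).
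\]
We call $a$ the {\it centre} of the wave. The function $\hat\Omega$ is a finite
sum of powers $(r-a)^j$ with $-2\le j\le2$. Moreover $j\le2/3$, except when
$(\sigma,\nu)=(z,2)$ or $(1,1)$.

\begin{lemma}\label{cmp}
Let $L$ be a differential field with a discrete non-archimedean absolute
value, trivial on $\CC$, such that $|g'|\le\varepsilon|g|$ for all $g\in L$.
Suppose that $\chi=f(\alpha_1\psi+\alpha_2\psi')$ maps the solutions of
$\psi''=\hat\Omega\psi$ bijectively to those of $\chi''=\Omega\chi$, where
$\alpha_1,\alpha_2,f^2,\Omega,\hat\Omega\in L$. Then
$\max(\varepsilon^2,|\Omega|)=\max(\varepsilon^2,|\hat\Omega|)$.
\end{lemma}
\pf The hypothesis is symmetric, so suppose $|\hat\Omega|>\varepsilon^2$. Put
$Y=\hat\Omega^{1/2}$. The bound on derivatives persists in the completion of
$L(Y)$. There the map $\delta\mapsto-(Y'+\delta'+\delta^2)/(2Y)$ is a
contraction of the ball $|\delta|\le\varepsilon$. Its fixed point gives a
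solution $y=Y+\delta$ of $y'+y^2=\hat\Omega$. By bijectivity,
$g=\alpha_1+\alpha_2y\ne0$. Then $\tilde y=y+f'/f+g'/g$ solves
$\tilde y'+\tilde y^2=\Omega$, and $|\tilde y|=|Y|>\varepsilon$. Hence
$|\Omega|=|Y|^2$. \eop

Apply this to Laurent series over $\cal M$ in a local parameter of $\Gamma$,
with $\varepsilon=1$. It shows that $\hat\Omega$ has no pole at finite $E$.

\begin{lemma}\label{desc}
For a solvable wave there is a finite set $x\subset\cal M$, consisting of
Taylor coefficients on $\Gamma$ of solutions $\psi$ and $\psi'$, with the
following properties. It obeys a linear differential system over $\CC(z,z')$.
Any differential field $L\supset\CC(z,z',x)$ contains $\rho_1$ and $\rho_2$. If
also $p\in L$, then $T=f\tilde T$, where $f^2\in L$ and $\tilde T$ has
coefficients in $L$.
\end{lemma}
\pf Let $\cal E$ be a finite-dimensional space of rational functions on
$\Gamma$ containing those that occur in $T$. Consider the row vectors $v$ with
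entries in ${\cal M}\otimes\cal E$ for which $vT^{-1}$ has no pole on $\Gamma$.
For these $vT^{-1}$ is independent of $E$, so they form the $\cal M$-span of
the rows of $T$.

At finite $E$ we have $T=\Phi\,T(r_0,E)\,\hat\Phi^{-1}$. Here $\Phi$ and
$\hat\Phi$ are the fundamental matrices of $A$ and $B$ normalized at $r_0$,
and they are holomorphic and invertible in $E$. The condition on $v$ is
therefore that $v\hat\Phi\,T(r_0,E)^{-1}$ be regular. It matters at finitely
many points and involves finitely many Taylor coefficients of $\hat\Phi$
there. Take these as $x$. Over $E=\infty$, by (\ref{g}), the condition is
$v(1,y_\pm)^{\rm t}=O(g_\pm)$, which involves only the orders of $g_\pm$.

All these conditions are linear over $L$, so their solution space has a basis
over $L$. Thus $\Theta T$ has coefficients in $L$ for some
$\Theta\in GL_2({\cal M})$. The same is then true of
$\Theta'\Theta^{-1}+\Theta A\Theta^{-1}$. Diagonalizing its coefficient of
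$\lambda$ over $L$, we may take $\Theta={\rm diag}(\theta_1,\theta_2)$. A
diagonal gauge transformation preserves $\rho_1=pq$ and $\rho_2=-p(q'+2hq)$, so
these lie in $L$. Finally, $p\theta_1/\theta_2\in L$, and
$\theta_1\theta_2\in L$ by taking determinants. If $p\in L$, take
$f=1/\theta_1$. \eop

Suppose that $L$ contains $r$ and the functions $z,z',x$ of at least three
waves. The coefficients of the powers of $\kappa$ in (\ref{rho}) show that
$W$, $M^2$, $V$ and $(rM)'$ lie in $L$. Hence $M\in L$ too, since either $rM$
is constant or $rM=(r^2M^2)'/[2(rM)']$. So the last part of lemma \ref{desc}
applies to each of these waves.

An {\it expansion} of such a field $L$ is a differential embedding, fixing
$\CC$, into a field $\Bbbk((t))$ with derivation ${\rm d}/{\rm d}t$. Then
$r=a+t$ for some $a\in\Bbbk$. The expansion is {\it ordinary} for a wave if
the coefficients of $\hat\Omega$ lie in $\Bbbk[[t]]$.

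\begin{lemma}\label{ord}
At an expansion that is ordinary for a wave, $V=O(t^{-1})$,
$\rho_1=O(t^{-2})$, and
\begin{equation}\label{free}
\res V\in\frac i2\ZZ,\qquad \res\rho_n=0\quad(n\ge1).
\end{equation}
\end{lemma}
\pf For almost every fixed $E$, a power series solution $\psi\neq0$ gives a
solution $\chi\ne0$ with $\chi^2\in\Bbbk((t))$. So
$\Omega=\chi''/\chi=O(t^{-2})$, and its coefficient of $t^{-2}$ is a rational
number. This holds for uncountably many $\lambda$, so (\ref{Om}) gives
$h=O(t^{-1})$ and then $\rho_1=O(t^{-2})$. In (\ref{g}), $y_+$ has regular
coefficients, and $g_+/f$ has coefficients in $L$. This gives (\ref{free}).
\eop

\begin{lemma}\label{resid}
Let $V,M,W\in\Bbbk((t))$ and $r=a+t$. Suppose that $\res\rho_n=0$ for all
$n\ge1$ in $N$ waves. Then, for $0\le j\le N-2$,
\[
\res Vr^{-j-1}=0\quad(j\ \mbox{odd}),\qquad \res Wr^{-j-1}=0\quad(j\ \mbox{even}).
\]
Suppose also that either $a\ne0$ and $V,W$ are regular, or $a=0$, $V$ is even
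and $W$ is odd. Then, for the same $j$,
\[
\res M'r^{-j}=0\quad(j\ \mbox{odd}),\qquad \res M^2r^{-j}=0\quad(j\ \mbox{even}).
\]
\end{lemma}
\pf The series $y=G'/G=\omega+[\log(1+\xi)]'$ has the same residues as
$\omega$. With $b=E+M-V$, it obeys
\[
y'+y^2-(b'/b)(y+U)=U^2-U'+M^2-(E-V)^2 .
\]
Split it as $y=y_1+y_0+y_{-1}+\cdots$ by total degree in $\lambda$ and
$\kappa$. Then
\begin{eqnarray*}
\fl y_1=(\lambda^2+\kappa^2/r^2)^{1/2},\qquad y_0=-\frac{y_1'}{2y_1}+\eta,\qquad
\eta=\frac{EV+\kappa W/r+\kappa/(2r^2)}{y_1},\\
\fl 2y_1y_{-1}=W^2-W'+M^2-V^2+\frac{(M-V)'}{E}\left(y_1+\frac\kappa r\right)-y_0'-y_0^2 .
\end{eqnarray*}
The series $y_1$ has no residue, so $\res\rho_n$ has degree at most $n$ in
$\kappa$. It therefore vanishes identically for $n\le N-1$. Now
$1/y_1=\sum_{l\ge0}c_l\kappa^{2l}\lambda^{-2l-1}r^{-2l}$, with all $c_l\ne0$.
The coefficient of $\lambda^{-j-1}$ in $\res y_0$ gives the first two
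identities.

Under the extra hypothesis, the terms of $y_{-1}$ that do not contain $M$ have
no residue. For $a\neq0$ they are regular. For $a=0$ they are even, apart from
the derivatives $-V'/(2E)$ and $-\frac12(\eta/y_1)'$. Thus
\[
\res y_{-1}=\res\frac{M^2+\kappa M'/(Er)}{2y_1},
\]
and the coefficient of $\lambda^{-j-1}$ gives the other two identities. \eop

It follows that {\it the potentials are regular at any expansion with $a\ne0$
that is ordinary for four waves}. Indeed, $V=O(t^{-1})$ and $\res V/r^2=0$, so
$V$ is regular. Subtracting two of the $\rho_1$ gives $W=O(t^{-2})$, and
$\res W/r=\res W/r^3=0$ removes both polar terms. Then $M=O(t^{-1})$, and
$\res M'/r=0$ removes its pole.

At an expansion with $a=0$ that is ordinary for two waves, the same
subtraction shows that all three potentials are $O(1/r)$. Write $X_j$ for the
coefficient of $r^j$ in a function $X$. For $a=0$, lemma \ref{resid} says that
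$V_j$ and $M_j$ vanish for odd $j$, and that $W_j$ and $(M^2)_{j-1}$ vanish for
even $j$, under the stated hypotheses.

\begin{lemma}\label{val}
Let $K\subset\cal M$ be a finitely generated differential field over $\CC$
containing $z$ for at least four solvable waves. Let $L=K(r,x)$, where $x$
collects the functions of lemma \ref{desc} for these waves. There is a family
of discrete valuations of $L$, trivial on $K$, at which every element
transcendental over $K$ has a zero and a pole. Each is of one of two kinds:
\begin{itemize}
\item[(i)] $|g'|\le|g|$ for all $g$, and $|V|,|\rho_1|,|1/r|\le1$;
\item[(ii)] it is the order in $t$ at an expansion ordinary for all these waves.
\end{itemize}
\end{lemma}
\pf The functions $1,r,x$ obey a linear system over $K$. Use them as
homogeneous coordinates of a projective variety over $K$ with function field
$L$. Take the valuations of the prime divisors of its normalization. The
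derivation preserves the coordinate ring of each standard affine chart. By
Seidenberg's theorem it preserves each valuation ring $\cal O$. Let $\pi$ be a
uniformizer of $\cal O$.

If $\pi'$ is not a unit, then $|g'|\le|g|$ for all $g$, and in particular
$|r|\ge1$. Since $|\hat\Omega|\le1$, lemma \ref{cmp} gives $|\Omega|\le1$ for
almost every $E$. By (\ref{Om}), $|V|\le1$ and $|\rho_1|\le1$.

If $\pi'$ is a unit, let $\Bbbk={\cal O}/\pi\cal O$. The Taylor map
$g\mapsto\sum_n(g^{(n)}\bmod\pi)\,t^n/n!$ is a differential homomorphism
${\cal O}\to\Bbbk[[t]]$ that preserves orders. It extends to an expansion of
$L$, which is ordinary because $K\subset\cal O$. \eop

Of the 23 waves, either six are logarithmic or eighteen are algebraic.

\medskip\noindent{\it Six logarithmic waves.} Let $K$ be generated by their
functions $z,z'$. Then $r$ is transcendental over $K$, by an argument of
Rosenlicht's type \cite{ros}. Suppose it is not, and choose a transcendence
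basis $z_1,\ldots,z_n$ of $K$ among the $z$'s. The derivations
$\partial_j=z_j'\,\partial/\partial z_j$ of $K(r)$ commute and add up to
${\rm d}/{\rm d}r$. Hence the $\partial_jr$ are constants with sum $1$. For some
$j$, then, $\partial r/\partial z_j$ is a non-zero multiple of
$\sqrt{R_j}/\sigma_j$. This is impossible, because the differential of an
algebraic function has no residues.

Now use lemma \ref{val}. Let $n=2$ or $3$. Suppose that $X\in L$ is bounded at
the valuations of kind (i) and regular at the expansions with $a\ne0$. Suppose
also that at each expansion with $a=0$ it has the form
\[
X=c\,t^{1-n}+c_0+c_2t^2+O(t^4).
\]
Then $J=X''+nX'/r$ has no pole, so $J$ and $J'$ are algebraic over $K$. But $J'$
vanishes at a zero of $r$, so $J'=0$. Therefore $X$ is a combination of
$r^{1-n}$, $1$ and $r^2$ with complex coefficients. The last term is absent,
since a pole of $r$ is of kind (i).

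By lemmas \ref{ord} and \ref{resid} with $N=6$, this applies to $X=V$ with
$n=2$. As $V$ is real and its residue is imaginary, $V$ is constant. It applies
to $X=W/r$ with $n=3$, boundedness coming from the difference of two $\rho_1$.
So $W=wr+\tilde w/r$. The second part of lemma \ref{resid} now shows that it
applies to $X=\rho_1$ with $n=3$. Hence $M^2=-w^2r^2+\alpha+\beta/r^2$ with
constants $\alpha$, $\beta$.

For $a\in\CC\setminus\{0\}$, a zero of $r-a$ is of kind (ii), and $r-a$ has
order one there. Since $M\in L$, every non-zero root of $M^2$ has even
multiplicity. Thus $M$ is a Laurent polynomial. Reality forces $w=0$, and the
potentials belong to (C).

\medskip\noindent{\it Eighteen algebraic waves.} Take $K=\CC(r,z,z')$ for these
waves in lemma \ref{val}. Now $r$ is a unit at every valuation, so $a\neq0$ in
kind (ii), and $V$ and the $\rho_1$ have no poles. Hence $V$, $M$, $W$ are
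algebraic functions of $r$. The next lemma controls their growth. At a place
over $r=a$ put $\varepsilon=|r-a|^{-1}$, and at a place over $r=\infty$ put
$\varepsilon=|r|^{-1}$. Let $\beta$ be the maximum of $\varepsilon^2$ and the
absolute values of the coefficients of $\hat\Omega$.

\begin{lemma}\label{grow}
For each algebraic wave, at each such place, $|\Omega|\le\beta$ for almost
every $E$. Consequently
\begin{equation}\label{bd}
|V|\le\beta,\qquad |M^2+U^2-V^2+h'-h\ell|\le\beta .
\end{equation}
\end{lemma}
\pf Let $K_1$ be an algebraic function field containing $r,z,V,M,W$ and an
element $b$ with $|b|^2=\beta$. Let $\cal O$ be its valuation ring and $\pi$ a
uniformizer. The derivation $D=b^{-1}{\rm d}/{\rm d}r$ satisfies $|Dg|\le|g|$
on $K_1$. Divide the $\psi'$-components of $x$ by $b$, and adjoin $x_0=1$. Then
$Dx$ is linear in $x$ with coefficients in $\cal O$.

Extend the valuation to $L=K_1(x)$ in any way, and let $x_j$ be the largest
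component. The ring ${\cal O}[x/x_j]$ is preserved by $D$, and $\pi$ is not a
unit in it. Localize its integral closure at a height-one prime containing
$\pi$. This gives a discrete valuation ring of $L$ extending $\cal O$, which
$D$ preserves by Seidenberg's theorem. Since $|D\pi|\le|\pi|$, we have
$|Dg|\le|g|$ on all of $L$. Lemma \ref{cmp}, with $|b|$ in place of
$\varepsilon$, gives $|\Omega|\le\beta$. Then (\ref{bd}) follows from
(\ref{Om}), because $|\ell|\le\varepsilon$ and $\beta\ge1$. \eop

Analytic continuation along a path that avoids the centres of some waves gives
an expansion that is ordinary for those waves. Suppose that the potentials
have a pole or a branch point over $a\ne0$. Then at most three waves have
another centre, so fifteen have centre $a$. Using these fifteen, we see that
the potentials are unramified off $a$ and $\infty$, and that their only other
poles are simple ones over $r=0$. So $rV$, $rW$, $rM$ are finite sums of
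rational powers of $r-a$.

Let $X$ be one of the potentials. Suppose that the exponents in $rX$ lie in an
interval of length $6$. Suppose also that, on every branch at the origin, the
$X_j$ of one fixed parity vanish for $0\le j\le13$. I claim that $rX$ is a
polynomial. Split $(rX)'$ according to the exponents modulo $1$. Each part
$f=(r-a)^\alpha P(r)$, with $\deg P\le6$, is a linear combination of branches.
Hence $f(r)\pm f(-r)=O(r^{14})$ for one choice of sign, and the Wronskian of
$f(r)$ and $f(-r)$ is $O(r^{13})$. That Wronskian is $(r^2-a^2)^{\alpha-1}$
times a polynomial of degree at most $12$, so it vanishes. Thus $f(r)$ is a
multiple of $f(-r)$, and is holomorphic at $a$. This proves the claim.

Lemma \ref{resid} with $N=15$ supplies the vanishing coefficients, and
(\ref{bd}) supplies the exponents. For $rV$ they lie in $[-2,3]$, so $rV$ is a
polynomial. Also $V_1=0$, and $V_{-1}=0$ by (\ref{free}) and reality, so $V$ is
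even. Subtracting (\ref{bd}) for two waves now puts the exponents of $rW$ in
$[-2,4]$. So $rW$ is a polynomial, and $W$ is odd. Finally the exponents of
$rM$ lie in $[-1,4]$, so $rM$ is a polynomial. There was therefore no
singularity over $a$.

The potentials are thus algebraic functions with no singularity off $0$ and
$\infty$. They are finite sums of rational powers of $r$, which proves the
first assertion of the theorem.

Assume now that they are real Laurent polynomials. At the origin, (\ref{bd})
gives $V=O(r^{-2})$ and $M^2+U^2-V^2=O(r^{-3})$. By reality, $M,W=O(r^{-2})$. If
$M_{-2}=W_{-2}=0$, then $V=O(1/r)$. Otherwise $\ell=-2/r+O(1)$, so
$h'-h\ell=O(r^{-2})$ and $M^2+U^2-V^2=O(r^{-2})$. Comparing two waves then gives
$W=O(1/r)$. In either case, as $r\to0$,
\begin{equation}\label{alt}
\fl W=O(1/r),\quad\mbox{and either}\quad V,M=O(1/r)\quad
\mbox{or one of}\ M\pm V\ \mbox{is}\ O(1).
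\end{equation}
At infinity, (\ref{bd}) and reality give $V,M,W=O(r^2)$ and
$M^2+U^2-V^2=O(r^2)$. If the potentials are bounded there, (\ref{alt}) gives (C)
or (K).

Suppose that they are unbounded. By (\ref{Om}), $\Omega$ grows at least like
$r$ in every wave. By lemma \ref{grow} so does $\hat\Omega$, and hence
$(\sigma,\nu)=(z,2)$ or $(1,1)$. I claim that (\ref{free}) holds at the origin.
This is lemma \ref{ord}, unless $\nu=2$ and the centre is $0$. In that case
$\hat\Omega=\alpha r^2+\gamma_0+\gamma_1r^{-2}$, with $\alpha(E)\not\equiv0$.
Here $y_+-y_-$ is even and $y_++y_-=-[\log(y_+-y_-)]'$, so $y_+$ has no residue.

Continuation around the origin changes $T$ to $TH$, where $H'=[B,H]$,
$\det H=1$, and $H$ depends on $E$ in the same way as $T$. By (\ref{g}), the
vectors $(1,y_\pm)^{\rm t}$ are eigenvectors of $H$, with eigenvalues $e_\pm$
independent of $r$. Therefore
\[
H_{12}=\frac{e_+-e_-}{y_+-y_-},\qquad
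H_{12}'''=4\hat\Omega H_{12}'+2\hat\Omega'H_{12}.
\]
Suppose $e_+\ne e_-$. The expansion of $H_{12}$ in $1/\lambda$ has Laurent
polynomial coefficients, and the first of them is a non-zero constant. Since
$H_{12}$ is a finite sum of products, it is a Laurent polynomial in $r$ of some
degree $d\ge0$. Its differential equation gives $4\alpha(d+1)=0$, which is
impossible. So $e_+=e_-=\pm1$, and $g_+$ changes at most by a sign. By
(\ref{g}), this proves the claim.

Lemma \ref{resid} and reality now give $V_{-1}=V_1=W_0=W_2=0$, so $V$ is even
and $W$ is odd. The same lemma then gives $M_1=(M^2)_{-1}=(M^2)_1=0$. The
behaviour at infinity gives $M_2^2=V_2^2$, and (\ref{alt}) gives
$M_{-2}^2=V_{-2}^2$. Suppose $M_{-1}\ne0$. Then the first alternative in
(\ref{alt}) holds, and the conditions on $M^2$ give $M_0=M_2=0$. Thus
$M=M_{-1}/r$ and $V$ is constant, so unboundedness requires $W_1\ne0$. But then
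(\ref{rho}) gives $\res\rho_2=-2iM_{-1}W_1\neq0$, contrary to (\ref{free}).
Hence $M$ is even and the potentials belong to (O). This completes the proof of
the theorem.

\medskip
The number 24 cannot be replaced by 2. Take $S=V=V_0{\rm e}^{-r}$ with
$V_0\neq0$, and $W=2/r$. For $\kappa=-2$ and $\kappa=-3$ one has $U^2-U'=0$, so
(\ref{spin}) becomes (\ref{hyp}) with $\sigma=z={\rm e}^{-r}$ and
$G=z^{-1/2}u$.

With a fractional power, three waves can be solved. Take $S=V=c\,r^{2/3}/2$ and
$W=-11/(6r)$. With $z=r^{2/3}$ and $G=z^{1/4}\chi$, equation (\ref{spin})
becomes
\[
\fl \chi_{zz}=\left(\frac{n^2-1}{4z^2}+\alpha z^2+\beta z\right)\chi,\qquad
\alpha=\frac94c(E+m),\quad\beta=\frac94(m^2-E^2),
\]
where $n=1,2,5$ for $\kappa=1,2,3$. Let $u$ and $\tilde u$ solve the Weber
equations $u_{zz}=(\alpha z^2+\beta z)u$ and
$\tilde u_{zz}=(\alpha z^2+\beta z-\sqrt\alpha)\tilde u$. Substitution shows
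that the three general solutions are, respectively,
\[
\fl \chi=u,\qquad \chi=\frac{\tilde u_z+\sqrt\alpha\,z\tilde u}{\sqrt z},\qquad
\chi=\left(\beta^2-\frac{4\alpha}{z^2}\right)u
+\left(\frac{4\alpha}z-\frac{2\beta}{z^2}\right)u_z .
\]
These scalar equations belong to known conditionally solvable classes
\cite{still,ish,man}. The observation here is that they are three partial
waves of one Dirac Hamiltonian.

In summary, among potentials with at most a pole at the origin, only the
families (C), (K) and (O) are solvable in all partial waves, and every other
potential is solvable in at most 23. This covers the Rosen--Morse, Eckart,
Scarf and P\"oschl--Teller potentials of \cite{alh,reply}, however a
$\kappa$-independent tensor term is adjusted. The limitation that de Castro
found in one method is therefore shared by all the reductions defined above.
I do not claim that 24 is optimal, and I have not classified the sums of
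fractional powers. Solutions that exist only at isolated energies, and
energy-dependent changes of variable other than those absorbed in $Q$, lie
outside the theorem.

\end{document}
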